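\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\rank}{\mathtt{rank}}
\newcommand{\select}{\mathtt{select}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pat}{P\v{a}tra\c{s}cu}
\allowdisplaybreaks

\title{Optimal Succinct Rank and Select for Every Word Size\\ via Dyadic Box Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to store an $n$-bit array in $n+r$ bits so that rank and select queries probe few $w$-bit cells. For all $w\geq 1$ and $1\leq r\leq n$, we show that the optimal number of probes is
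\[
\Theta\left(1+\frac{\log n}{w}+\frac{\log (n/r)}{\log 2w}\right).
\]
For rank and $w=\Omega(\log n)$, this is the upper bound of Yu~\cite{Yu19} together with the lower bound of \Pat{} and Viola~\cite{PV10}. We remove the assumption on $w$ from both. Moreover, one data structure, which does not depend on $w$, is optimal for all word sizes at once.

In particular, $n+1$ bits of space suffice for $O(\log n)$ \emph{bit} probes, which is the length of the answer up to a constant factor. The previous bound was $O(\log^2 n/\log\log n)$. We also obtain $O(\log n)$ bit probes for arrays with $m\leq n/2$ ones, in space $\log\binom nm+O(1)$.
\end{abstract}

\section{Introduction}

For a bit array $A[0..n-1]$, the query $\rank(u)$ returns $A[0]+\cdots+A[u-1]$, and $\select(k)$ returns the position of the $k$-th one, or $\bot$ if there is none. A succinct data structure answers these queries from $n+r$ bits of memory. The basic question is how the \emph{redundancy} $r$ trades against the number $t$ of $w$-bit cells that a query probes.

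Constant query time with $r=o(n)$ and $w=\Theta(\log n)$ is classical~\cite{Jac89,CM96,RRR07}. \Pat~\cite{Pat08} obtained $r=n/(\frac{\log n}{t})^{\Omega(t)}+\tilde O(n^{3/4})$, and Liang and Zhou~\cite{LZ25} proved bounds of the same shape for sparse arrays. Yu~\cite{Yu19} achieved $r=\lceil n/w^{\Omega(t)}\rceil$ for rank in the cell-probe model with $w=\Omega(\log n)$, and asked about select and about sparse arrays.

On the other side, \Pat{} and Viola~\cite{PV10} proved $r\geq n/w^{O(t)}$ for $w\geq\log n$. If $A$ has to be stored verbatim, then a data structure that reads $O(\log n)$ bits per query needs $r=\Omega(n\log\log n/\log n)$~\cite{Gol07}.

These results do not say how many \emph{bits} a query has to read in general. With one redundant bit, Yu's structure reads $O(\log^2n/\log\log n)$ bits to produce an answer of $\log n$ bits. If only $O(\log n)$ bits may be read, all the constructions above have redundancy $n/\mathrm{poly}\log n$. We show that one redundant bit is enough.

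\begin{theorem}[informal]\label{thm_upper}
For every $1\leq r\leq n$, an $n$-bit array can be stored in $n+r$ bits so that, simultaneously for all $w\geq 1$, each rank or select query probes
\[
O\left(1+\frac{\log n}{w}+\frac{\log(n/r)}{\log 2w}\right)
\]
cells of $w$ bits.
\end{theorem}

The data structure is deterministic and the bounds hold in the worst case. For $w=\Omega(\log n)$ we recover Yu's cell-probe theorem, now also for select. For $w=\log^{\epsilon}n$ and $r=1$ we get $O(\log n/\log\log n)$ probes, as many as Yu needs with full-size words. The tradeoff is optimal everywhere.

\begin{theorem}[informal]\label{thm_lower}
The bound of Theorem~\ref{thm_upper} is tight for all $w$ and $r$. This holds for rank alone and for select alone, even if the data structure is designed for one value of $w$.
\end{theorem}

For $w<\log n$, applying~\cite{PV10} to larger cells gives $t=\Omega(\log(n/r)/\log\log n)$. Together with the trivial bound $tw\geq\log n$, this suffices when $w=O(1)$ or $w\geq\log^{\Omega(1)}n$. The word sizes in between need a new argument.

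The construction with the least redundancy also extends to sparse arrays.

\begin{theorem}[informal]\label{thm_sparse}
An $n$-bit array with $m\leq n/2$ ones can be stored in $\log\binom nm+O(1)$ bits so that each rank or select query reads $O(\log n)$ bits. For every $w$, these bits lie in $O(1+\log n/\log 2w)$ cells.
\end{theorem}

\paragraph{Matching dyadic boxes.}
As in~\cite{Pat08,Yu19}, we encode the array bottom-up in a tree, and each node combines short summaries of its children. In those works a node is decoded by reading whole words. We view the inputs and the outputs of a node as two regions of equal volume, cut both into dyadic boxes, and match the boxes. Decoding then only has to identify one box, which usually takes $O(1)$ bits.

A box is a nonnegative rank-one tensor, so this continues Yu's use of tensor decomposition, although we need no polynomial approximation. Dyadic decompositions of this kind are known from exact sampling, in the work of Knuth and Yao~\cite{KY76} and of Li and El Gamal~\cite{LE17}. Our contribution is a matching under which small boxes at one node do not keep causing small boxes at its descendants.

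\paragraph{A lower bound without published cells.}
The proof in~\cite{PV10} repeatedly publishes cells together with their addresses, which costs a factor of at least $\log n$ per round however small $w$ is. We also condition on the cells read by some queries. However, we pay only for their mutual information with the other queries, and we bound it by counting shared cells.

\subsection{Organization of the paper}
Section~\ref{sec_prelim} fixes the model, and Section~\ref{sec_overview} outlines the construction. Theorems~\ref{thm_upper}, \ref{thm_sparse} and~\ref{thm_lower} are proved in Sections~\ref{sec_upper}, \ref{sec_sparse} and~\ref{sec_lower}, respectively. Section~\ref{sec_concl} lists what remains open.

\section{Preliminaries and Notation}\label{sec_prelim}

\subsection{Notation}
Logarithms are binary, $n$ is sufficiently large, and hidden constants are absolute. We write $[K]=\{0,\ldots,K-1\}$ and $\Lambda=\lceil\log(n+2)\rceil$. The \emph{digits} of a number in $[0,1)$ are its binary digits after the point.

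\subsection{The cell-probe model}
The memory is a bit string, cut into cells of $w$ consecutive bits; the last cell may be shorter. A query algorithm probes cells adaptively, and only probes are counted. The case $w=1$ is the bit-probe model. Our algorithms are described as reading bits, with no reference to $w$.

\begin{definition}
An algorithm is \emph{$L$-local} if, for every $w\geq1$, the positions it reads in any one execution can be covered by $O(1+L/\log 2w)$ intervals of length $w$.
\end{definition}

Such an algorithm probes $O(1+L/\log 2w)$ cells, wherever its data starts in memory. Reading $O(L)$ consecutive bits is $L$-local, and so is running $O(1)$ $L$-local algorithms in turn.

\subsection{Binomial estimates}
Fix $p\in(0,1/2]$. Let $b_\ell(s)=\binom\ell s p^s(1-p)^{\ell-s}$, which is zero unless $0\leq s\leq\ell$.

\begin{fact}\label{fact_binom}
Let $\mu=p\ell\geq1$, let $s$ be an integer, and let $D=(s-\mu)^2/\mu$. Then
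\begin{enumerate}[(a)]
\item $b_\ell(s)\leq 1/\sqrt\mu$ and $|b_\ell(s+1)-b_\ell(s)|\leq 2/\mu$;
\item $b_\ell(s)\geq e^{-2D}/(4\sqrt\mu)$ if $0<s<2\mu$;
\item $b_\ell(s)\leq e^{-\min\{D,\mu\}/3}$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), use Fourier inversion with $|1-p+pe^{i\theta}|^\ell\leq e^{-\mu\theta^2/\pi^2}$ and $|e^{i\theta}-1|\leq|\theta|$ on $[-\pi,\pi]$. For (b), Stirling's bound~\cite[Lemma 17.5.1]{CT06} gives $b_\ell(s)\geq e^{-\ell\cdot\mathrm{KL}(s/\ell\,\|\,p)}/\sqrt{8s}$, and the divergence, in nats, is at most $(s/\ell-p)^2/(p(1-p))$. Item (c) is the Chernoff bound.
\end{proof}

We also use Hoeffding's inequality~\cite{Hoe63}: the number of successes in $s$ draws without replacement is at distance at least $a$ from its mean with probability at most $2e^{-2a^2/s}$.

\section{A Streamlined Overview}\label{sec_overview}

Consider a subarray of length $\ell$, and let $x$ and $y$ be the ranks at its two ends. The number of possible subarrays is $\binom{\ell}{y-x}$. Divide it by a power of two so that its maximum becomes a constant, and call the result $\gamma(x,y)$. We represent the subarray by some stored bits and a \emph{register}, a binary fraction $\alpha<\gamma(x,y)$. The register plays the role of \Pat's spillover.

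\paragraph{Merging two halves.}
Let $z$ be the rank at the midpoint. The two halves give a point $(z,\alpha_1,\alpha_2)$ with $\alpha_1<\gamma_1(x,z)$ and $\alpha_2<\gamma_2(z,y)$. We turn it into a point $(\zeta,\alpha,\beta)$ with $\alpha<\gamma(x,y)$, where $\zeta$ and $\beta$ are unconstrained strings that go to memory. By Vandermonde's identity, the two regions have the same volume.

All three functions are Lipschitz at scale $\sqrt\ell$. If $x$ and $y$ are known to within $2^{-j}\sqrt\ell$, then both regions are known up to volume $O(2^{-j})$. So we can match most of the volume using large boxes, most of the rest using smaller ones, and so on. Each box is mapped by a translation. Thus only leading bits are rewritten, and the low-order bits of $z$ remain in memory as they are. A query fetches them only if it needs them further down.

\paragraph{Keeping the boxes large.}
A register close to $\gamma$ lies in a small box. A greedy matching might map it to a register that is again close to the boundary, and the cost would recur at every level. We instead match the boundary of each region to the interior of the other. A child's register is then sent near the boundary only if the stored string $\beta$ begins with many zeros. Apart from the root's contribution, the cost of a query is linear in the depth plus the number of these zeros on its path.

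\paragraph{Worst-case inputs.}
A path with many leading zeros is compressible. We cut out minimal subarrays on which something goes wrong. Each of them saves a large multiple of $\log n$ bits, which pays for a directory of the resulting pieces. The principle that rare inputs can afford a wasteful encoding is also used in~\cite{Yu19,LZ25}.

\section{Succinct Rank and Select Data Structure}\label{sec_upper}

\begin{restate}[Theorem~\ref{thm_upper}]
For all integers $1\leq r\leq n$, there is an encoding of $n$-bit arrays in $n+r$ bits, and there are deterministic algorithms for rank and select, with the following property. For every $w\geq1$, the bits read by any query lie in $O(1+(\log n)/w+\log(n/r)/\log 2w)$ cells of $w$ bits.
\end{restate}

We derive the theorem from two lemmas. The first occupies the rest of this section, and the second is proved in Appendix~\ref{app_pred}.

\begin{lemma}\label{lem_one}
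An $n$-bit array can be stored in $n+1$ bits with $(\log n)$-local rank and select.
\end{lemma}

\begin{lemma}\label{lem_pred}
Integers $0=y_0\leq\cdots\leq y_{k-1}\leq n$, where $k\leq n+1$, can be stored in $O(k\log n)$ bits so that, given $k$ and $0\leq u\leq n$, a $(\log n)$-local algorithm finds the largest $i$ with $y_i\leq u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Let $n'=\lceil C_0(n/r)\log n\rceil$ for a large constant $C_0$. If $n'\geq n$, apply Lemma~\ref{lem_one} to the whole array. Otherwise, cut $A$ into $\lfloor n/n'\rfloor$ parts of length $n'$, the last one absorbing the remainder. Apply Lemma~\ref{lem_one} to each part, and store the rank at every boundary. This supports rank.

For select, call $k$ a \emph{key} if the $k$-th one exists and either $k\equiv1\pmod{n'}$ or it is the first one of its part. Store with each key the index of the part containing that one. If the $k$-th one exists, the largest key not exceeding $k$ gives its part. That key lies in the same range $(in',(i+1)n']$ as $k$. We apply Lemma~\ref{lem_pred}, with $n'$ in place of $n$, to the keys in each range, and keep a pointer and a count per range.

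The redundancy is $O((n/n')\log n)\leq r$. A query reads $O(1)$ fields of $O(\log n)$ bits and is otherwise $(\log n')$-local. Finally, $\log n'=\log(n/r)+O(\log\log n)$. Considering $w\geq\sqrt{\log n}$ and $w<\sqrt{\log n}$ separately gives $\log\log n/\log 2w=O(1+(\log n)/w)$.
\end{proof}

\subsection{Encoding a block}\label{sec_block}

Lemma~\ref{lem_one} only needs $p=1/2$. We set up the notation and state Lemma~\ref{lem_merge} for all $p\leq1/2$, for use in Section~\ref{sec_sparse}. Let
\[
J=C\Lambda,\qquad \lambda=\lceil 8J/p\rceil,
\]
where $C$ is a large integer constant.

A \emph{block of height $h$} is a subarray whose length $\ell$ lies in $[\lambda2^h,\lambda2^{h+1}]$, together with the number $h$. A block of height $0$ is a \emph{leaf}. Any other block has two \emph{children} of height $h-1$: its first $\ell_1=\lfloor\ell/2\rfloor$ bits and its last $\ell_2=\lceil\ell/2\rceil$ bits. A subarray of length $\ell\geq2\lambda$ whose height is not specified is given height $\lfloor\log(\ell/\lambda)\rfloor$.

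Let $\kappa_h$ be the largest power of two not exceeding $\sqrt{p\lambda2^h}$. For a block, write $\mu=p\ell$ and $\kappa=\kappa_h$, so that $\sqrt{\mu/8}\leq\kappa\leq\sqrt\mu$. Let $x$ and $y$ be the ranks, in the whole array $A$, at its two ends, and put
\[
\gamma=\gamma(x,y)=\kappa\, b_\ell(y-x)\leq1,\qquad D=(y-x-\mu)^2/\mu .
\]
The block will have a register $\alpha\in[0,\gamma)$. We measure its closeness to the boundary by
\[
\tau=\log\frac1{\gamma-\alpha}.
\]

Suppose $h\geq1$. Let $z$ be the rank between the two children. Put $\kappa'=\kappa_{h-1}\in\{\kappa,\kappa/2\}$ and $\sigma=\kappa'^2/\kappa\in\{\kappa,\kappa/4\}$. The children have the functions $\gamma_1(x,z)=\kappa'b_{\ell_1}(z-x)$ and $\gamma_2(z,y)=\kappa'b_{\ell_2}(y-z)$. Given $(x,y)$, define the \emph{source} and \emph{target} regions
\begin{align*}
\cS&=\{(z,\alpha_1,\alpha_2):z\in\mathbb Z,\ 0\leq\alpha_1<\gamma_1(x,z),\ 0\leq\alpha_2<\gamma_2(z,y)\},\\
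\cT&=\{(\zeta,\alpha,\beta):\zeta\in[\sigma],\ 0\leq\alpha<\gamma(x,y),\ 0\leq\beta<1\}.
\end{align*}
Let $\delta_j=\max\{1,\kappa2^{-j}\}$, and write $x\sim_jx'$ if $\lfloor x/\delta_j\rfloor=\lfloor x'/\delta_j\rfloor$. Let $\rho$ be the number of leading zeros among the first $J$ digits of $\beta$.

\begin{lemma}\label{lem_merge}
Fix $\ell$ and $h\geq1$. For all $(x,y)$ with $0\leq y-x\leq\ell$, one can define a partial map $(z,\alpha_1,\alpha_2)\mapsto(\zeta,\alpha,\beta)$ from $\cS$ to $\cT$, and a \emph{level} $j\leq J$ for each point in its domain, such that the following hold.
\begin{enumerate}[(a)]
\item We have $\zeta\equiv z\pmod{\delta_j}$. After the first $j$ digits, $\alpha$ agrees with $\alpha_1$ and $\beta$ agrees with $\alpha_2$.
\item For every $i$, the numbers $\lfloor x/\delta_i\rfloor,\lfloor y/\delta_i\rfloor,\lfloor\zeta/\delta_i\rfloor$ and the first $i$ digits of $\alpha$ and $\beta$ determine whether $j=i$. If $j=i$, they also determine $\lfloor z/\delta_j\rfloor$ and the first $j$ digits of $\alpha_1$ and $\alpha_2$.
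\item We have $x'\leq z\leq y'$ whenever $x'\sim_jx$ and $y'\sim_jy$.
\item We have $\tau\leq J$, $D\leq5J$ and $j\leq\tau+\rho+12$. The values $\tau',D'$ of either child satisfy
\[
\tau'\leq3D+\rho+16,\qquad D'\leq\tfrac34D+O(\rho+1).
\]
\item For fixed $(x,y)$, the points of $\cS$ outside the domain have at most $\ell\,2^{J+13}$ different values of $(z,\lfloor2^J\alpha_1\rfloor,\lfloor2^J\alpha_2\rfloor)$.
\end{enumerate}
\end{lemma}

The proof is deferred to Section~\ref{sec_match}. Until then, let $p=1/2$.

A leaf is described by its index $e\in[\binom{\ell}{y-x}]$ among the strings with $y-x$ ones. Its register is $\alpha=e\kappa_02^{-\ell}<\gamma$. This has $\ell-\log\kappa_0$ digits, a number between $J$ and $O(J)$.

A higher block \emph{merges} the registers of its children by applying Lemma~\ref{lem_merge}. The merge \emph{fails} if the point is outside the domain. If it succeeds, then $\alpha$ is the block's register, and $\zeta$ and $\beta$ are its two \emph{tapes}. We write $\zeta$ with $\log\sigma$ bits, most significant first. By (a), $\alpha$ and $\beta$ need no more digits than $\alpha_1$ and $\alpha_2$, and we keep those lengths. The register of the topmost block is its third tape.

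Since $\log\sigma=2\log\kappa'-\log\kappa$, the lengths telescope. All the tapes in the tree of a block have total length exactly
\begin{equation}\label{eqn_length}
\ell-\log\kappa .
\end{equation}
The \emph{weight} of a root-to-leaf path is the sum of $\rho$ over its internal nodes.

\begin{lemma}\label{lem_query}
Suppose all merges in the tree of a block succeed, and every path has weight at most $2J$. Given $x$ and $y$, a rank or select query within the block can be answered by reading prefixes of the tapes on one root-to-leaf path, of total length $O(J)$.
\end{lemma}

\begin{proof}
We first show how to decode a given leaf together with the ranks at its ends, which answers rank. Walk down the path. At each internal node $v$, apply (b) for $i=1,2,\ldots$ until the level $j_v$ is found. At the leaf, obtain $x$, $y$ and the register in full. For the leaf $v$, let $j_v=O(J)$ be the length of its register.

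The path has at most $\Lambda$ nodes. Summing the recurrences in (d) along it gives, in turn,
\[
\sum_vD_v=O(J),\qquad\sum_v\tau_v=O(J),\qquad\sum_vj_v=O(J).
\]
It remains to count the tape bits that supply the information used at each node.

For an internal node $a$ on the path, let $N(a)$ consist of the later nodes on the path that have the midpoint of $a$ as an end. These nodes directly follow $a$, and every node lies in at most two of the sets $N(a)$.

By (a), the register of $v$ equals a tape, except in a prefix that we have already computed. This tape is $\beta_a$ if the left end of $v$ is the midpoint of $a$, and otherwise it is the root's register. So at most the first $j_v$ bits of that tape are needed. At most $j_v$ bits of each of the tapes $\zeta_v,\beta_v$ are needed as well.

The rank at an end of $v$ is either given or equal to $z_a$ with $v\in N(a)$. We know the leading bits of $z_a$ from node $a$, and by (a) the others are in $\zeta_a$. The precision needed at $v$ is $\max\{1,\kappa_v2^{-j_v}\}$. It requires a prefix of $\zeta_a$ of length at most $\log(\kappa_a/\kappa_v)+j_v\leq|N(a)|+j_v$. Altogether we read $O(\sum_v(1+j_v))=O(J)$ bits.

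For $\select(k)$, we must go left at $a$ exactly if $k\leq z_a$. After finding $j_a$, we read further bits of $\zeta_a$ until this comparison is decided. We claim that decoding the leaf we finally reach needs these bits anyway. Suppose $z_a<k$, and let $v$ be the last node of $N(a)$, so that $x_v=z_a$. If $v$ is the leaf, then $z_a$ is read in full. Otherwise the path goes right at $v$. By (c), every value of $x_v$ consistent with the bits read for $v$ is at most $z_v<k$, so those bits decide the comparison. The case $k\leq z_a$ is symmetric.
\end{proof}

The next lemma arranges the tapes in memory. It is a variant of the van Emde Boas layout~\cite{Pro99}, in which later bits of a tape are kept in larger subtrees.

\begin{lemma}\label{lem_layout}
Suppose each node of a binary tree of depth at most $L$ has at most three tapes, whose lengths are known to the query algorithm. Their bits can be arranged, without gaps, so that reading prefixes of total length at most $L$ from the tapes on one root-to-leaf path is $L$-local.
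\end{lemma}

\begin{proof}
For $i\geq0$, cut the tree above every depth divisible by $2^i$, and call the resulting subtrees \emph{$i$-groups}. The layout of a $0$-group is the first bit of each of its tapes. The layout of an $i$-group lists the layouts of its $(i-1)$-groups, and then bits $2^{i-1}+1,\ldots,2^i$ of each of its tapes. Missing bits are skipped. For large $i$ this lists everything.

The case $w<6$ is trivial. Otherwise, let $g=2^i$ be largest with $3g2^g\leq w$, so $g=\Omega(\log 2w)$. The first $g$ bits of all tapes of an $i$-group lie in one interval of length $w$, and the path meets $O(1+L/g)$ such groups. The rest of each tape is stored in runs of $g$ consecutive bits. A prefix of length $k$ meets at most $k/g$ of these runs.
\end{proof}

\subsection{Handling worst-case inputs}\label{sec_worst}

\begin{definition}
A block is \emph{tame} if all merges in its tree succeed and all its paths have weight at most $J$. It is \emph{critical} if it is not tame but both its children are.
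\end{definition}

Leaves are tame, so every block that is not tame contains a critical block.

\begin{lemma}\label{lem_critical}
A critical block can be stored in $\ell-J/2$ bits, so that rank and select within it are $(\log n)$-local, given $\ell,h,x,y$.
\end{lemma}

\begin{proof}
We write a header of $O(J)$ bits that determines a prefix of certain tapes, and delete these prefixes. What remains is laid out by Lemma~\ref{lem_layout}. A query reads the header, from which it knows all tape lengths, and then follows Lemma~\ref{lem_query}. The first header bit distinguishes two cases.

\emph{The top merge fails.} By Lemma~\ref{lem_merge}(e), $J+\Lambda+13$ bits specify $z$ and the first $J$ digits of both children's registers. Store the two tame children separately, with these $2J$ digits deleted. By~\eqref{eqn_length}, the space is at most $\ell-J+\Lambda+14$.

\emph{The top merge succeeds.} Then some path has weight more than $J$. No path has weight more than $2J$, because the children are tame and $\rho\leq J$. Along a path of weight more than $J$, choose integers $0\leq\rho'_v\leq\rho_v$ with sum $J$. The header names the path and these integers, in at most
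\[
2+\Lambda+\log\binom{J+\Lambda}{\Lambda}\leq2+\Lambda+\Lambda\log(e(C+1))
\]
bits. Delete the first $\rho_v'$ digits of each $\beta_v$, which are zeros. This saves $J$ bits.

In both cases the space is at most $\ell-J/2$ when $C$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_one}]
One bit records whether the whole array is tame. We show that $n$ further bits suffice in either case.

Suppose it is tame. Here $x=0$, but we must store $y$. Since $\tau\leq J$, the integer $e=\lfloor2^J\alpha\rfloor$ satisfies $e+1\leq2^J\gamma(0,y)$. So there are at most $2^J\sum_y\gamma(0,y)=2^J\kappa$ possible pairs $(y,e)$. Store this pair in $J+\log\kappa$ bits and delete the first $J$ digits of $\alpha$. By~\eqref{eqn_length}, the total is exactly $n$ bits. Queries are $(\log n)$-local by Lemmas~\ref{lem_query} and~\ref{lem_layout}.

Suppose it is not tame. Among all critical blocks of $A$, at arbitrary positions, choose a maximal family of disjoint ones. It has $k\geq1$ members, which we store by Lemma~\ref{lem_critical}. They leave at most $k+1$ gaps. A gap shorter than $2\lambda$ is stored verbatim. A longer gap contains no critical block, so it is tame, and we store its tapes. No gap takes more bits than its length.

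Finally, store a directory of the at most $2k+1$ pieces. It holds their number and, for each piece, its ends, the ranks there, its type, its height and its address. It also holds two copies of Lemma~\ref{lem_pred}, for the starting positions and for the starting ranks. The directory takes $O(k\log n)$ bits, with a constant independent of $C$. The total is at most $n-kJ/2+O(k\log n)\leq n$ for large $C$. A query finds its piece in the directory and continues inside that piece.
\end{proof}

\subsection{Matching the boxes}\label{sec_match}

We now prove Lemma~\ref{lem_merge}, for any $p\leq1/2$. Measure subsets of $\mathbb Z\times[0,1)^2$ by giving each integer weight $1/\sigma$, and write $|\cdot|$ for the volume. Vandermonde's identity gives $\sum_z\gamma_1(x,z)\gamma_2(z,y)=\sigma\gamma$, so
\[
|\cS|=|\cT|=\gamma .
\]
A \emph{$j$-box} is the product of a class of $\sim_j$ and two half-open dyadic intervals of length $2^{-j}$. All $j$-boxes have the same volume, and each is a union of $(j+1)$-boxes. For $j\geq2$, $\delta_j$ divides $\sigma$.

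\paragraph{Approximation from below.}
For $\phi\in\{\gamma,\gamma_1,\gamma_2\}$, define
\[
\phi^{(j)}(u,v)=2^{-j}\max\Big\{0,\ \Big\lfloor2^j\min_{u'\sim_ju,\ v'\sim_jv}\phi(u',v')\Big\rfloor-1\Big\}.
\]
This is a multiple of $2^{-j}$, is nondecreasing in $j$, and depends only on the classes of $u$ and $v$. Within these classes $v-u$ changes by at most $2\kappa2^{-j}$. By Fact~\ref{fact_binom}(a), $\phi$ then changes by at most $8\cdot2^{-j}$. Hence
\begin{equation}\label{eqn_env}
0\leq\phi-\phi^{(j)}\leq10\cdot2^{-j},\qquad\text{and}\qquad\phi-\phi^{(j)}\geq2^{-j}\ \text{ if }\phi^{(j)}>0 .
\end{equation}

Let $j_0$ be the least $j$ with $\gamma^{(j)}\geq2^{9-j}$, and let $a=\gamma^{(j_0)}$. Then $j_0\geq9$, and~\eqref{eqn_env} at $j_0$ and $j_0-1$ gives
\begin{equation}\label{eqn_jzero}
2^{9-j_0}\leq a\leq\gamma\leq\min\{2a,\ 2^{11-j_0}\}.
\end{equation}
If $j_0\geq J$, the domain of the map is empty. Assume $j_0<J$. Then $b_\ell(y-x)=\gamma/\kappa\geq2^{-2J}$, so Fact~\ref{fact_binom}(c) gives $\min\{D,\mu\}\leq5J$. As $\mu\geq8J$, it follows that $D\leq5J$ and $0<y-x<2\mu$. Fact~\ref{fact_binom}(b) and~\eqref{eqn_jzero} now give
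\begin{equation}\label{eqn_gamma}
\gamma\geq2^{-3D-4},\qquad j_0\leq3D+15 .
\end{equation}

\paragraph{Layers of the source.}
Throughout, write $j=j_0+i$. Let a bar denote rounding down to a multiple of $\kappa$. For $i\geq0$, let $\cS_j$ be the set of points with
\[
\alpha_1<\gamma_1^{(j)}(x,z),\qquad\alpha_2<\gamma_2^{(j)}(z,y),\qquad\Big|\bar z-\frac{\bar x+\bar y}2\Big|\leq(\sqrt i+5)\sqrt\mu .
\]
This is a union of $j$-boxes, and $\cS_j\subseteq\cS_{j+1}\subseteq\cS$. We call $\cS_{j_0}$ the \emph{core}.

For a uniform point of $\cS$, the number $z-x$ is hypergeometric with $y-x<2\mu$ draws, and its mean is within $1/2$ of $(y-x)/2$. Rounding changes $z-(x+y)/2$ by less than $\kappa\leq\sqrt\mu$. So by Hoeffding's inequality, the third condition fails with probability at most $2e^{-(\sqrt i+3)^2}\leq2^{-i-4}$. By~\eqref{eqn_env}, the first two conditions remove volume at most
\[
\frac1\sigma\sum_z10\cdot2^{-j}\big(\gamma_1(x,z)+\gamma_2(z,y)\big)=\frac{20\kappa'}{\sigma}\,2^{-j}\leq40\cdot2^{-j}.
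\]
Using~\eqref{eqn_jzero}, we conclude that
\begin{equation}\label{eqn_left}
|\cS\setminus\cS_j|\leq\gamma2^{-i-4}+40\cdot2^{-j}\leq a2^{-i-2}.
\end{equation}

\paragraph{Layers of the target.}
For $i\geq1$, define
\begin{align*}
P_j&=\{(\zeta,\alpha,\beta)\in\cT:\alpha<a,\ 2^{-i}\leq\beta<2^{1-i}\},\\
Q_j&=\{(\zeta,\alpha,\beta)\in\cT:\gamma^{(j-1)}\leq\alpha<\gamma^{(j)}\}.
\end{align*}
These are unions of $j$-boxes. Over all $j>j_0$, they partition $\cT$ up to a null set. By~\eqref{eqn_left},
\[
|P_j|=a2^{-i}\geq|\cS_j\setminus\cS_{j-1}| .
\]

\paragraph{The matching.}
In round $j=j_0+1,j_0+2,\ldots$, do the following, always taking boxes in lexicographic order.
\begin{enumerate}
\item Match the $j$-boxes of $\cS_j\setminus\cS_{j-1}$ to distinct $j$-boxes of $P_j$.
\item Match all remaining $j$-boxes of $P_j\cup Q_j$ to distinct $j$-boxes in the unused part of the core.
\end{enumerate}
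The first step is possible by the last inequality. The second step requests, over all rounds, the volume
\[
\sum_{j>j_0}\big(|P_j|+|Q_j|-|\cS_j\setminus\cS_{j-1}|\big)=\gamma-|\cS\setminus\cS_{j_0}|=|\cS_{j_0}| .
\]
Every term is nonnegative, and before round $j$ the unused part of the core is a union of $j$-boxes. So the core never runs out.

The domain of our map consists of the source boxes matched in rounds $j\leq J$. Each is translated onto its partner, and its points have level $j$.

\paragraph{Verifying the properties.}
Item (a) holds for any translation between $j$-boxes.

For (b), the classes of $x$ and $y$ under $\sim_j$ determine whether $j_0<j$. If so, they determine $j_0$ and all rounds up to $j$. The other data in (b) name the $j$-box of the target point. The level is $j$ exactly if this box lies in $P_j\cup Q_j$, and then its partner is known.

For (c), a source point of level $j$ lies in $\cS_j$. Thus $\gamma_1(x',z)$ and $\gamma_2(z,y')$ are positive for all $x'\sim_jx$ and $y'\sim_jy$.

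For (d), we already have $D\leq5J$. Since $\alpha<\gamma^{(j)}$, \eqref{eqn_env} gives $\tau\leq j\leq J$. If the target point is in $Q_j$, then $\gamma-\alpha\leq20\cdot2^{-j}$, so $j\leq\tau+5$. If it is in $P_j$, then $j=j_0+\rho+1$, and $j_0\leq\tau+11$ by~\eqref{eqn_jzero}. This proves the bound on $j$.

The key point is that $Q_j$ is matched only to the core. Hence, in both cases, the source point lies in $\cS_{j_0+\rho+1}$. By~\eqref{eqn_env} and~\eqref{eqn_gamma},
\[
\tau'\leq j_0+\rho+1\leq3D+\rho+16 .
\]
Also $|z-(x+y)/2|\leq(\sqrt{\rho+1}+6)\sqrt\mu$. The number of ones in a child therefore differs from its mean by at most $(\sqrt D/2+\sqrt{\rho+1}+7)\sqrt\mu$, and that mean is at least $4\mu/9$. With $(u+v)^2\leq\frac43u^2+4v^2$, we get
\[
D'\leq\frac94\left(\frac D3+4\big(\sqrt{\rho+1}+7\big)^2\right)=\frac34D+O(\rho+1).
\]

For (e), note that $\delta_J=1$, so we are counting $J$-boxes. The unmatched volume is $\gamma$ if $j_0\geq J$, and $a2^{j_0-J}+\gamma-\gamma^{(J)}$ otherwise. By~\eqref{eqn_env} and~\eqref{eqn_jzero}, it is at most $2^{12-J}$ in both cases. A $J$-box has volume $2^{-2J}/\sigma$, so at most $\sigma2^{J+12}\leq\ell2^{J+12}$ unmatched $J$-boxes lie inside $\cS$. For each of at most $\ell$ values of $z$, at most $2^{J+1}$ boxes meet $\cS$ without lying inside it. This proves Lemma~\ref{lem_merge}.\qed

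\section{Sparse Arrays}\label{sec_sparse}

\begin{restate}[Theorem~\ref{thm_sparse}]
For $1\leq m\leq n/2$, the $n$-bit arrays with $m$ ones can be stored in $\log\binom nm+O(1)$ bits with $(\log n)$-local rank and select.
\end{restate}

Since $\select(1)$ has more than $n/2$ possible answers, the number of bit probes is optimal.

Set $p=m/n$. The \emph{cost} of a subarray of length $\ell$ with $s$ ones is
\[
c=s\log\frac1p+(\ell-s)\log\frac1{1-p}=\log\binom\ell s+\log\frac1{b_\ell(s)} .
\]
Cost is additive and at least $p\ell$, and it takes the place of length in the space bounds. Two things change at the leaves: they may be too long to read, and their costs are not integers.

\subsection{Short subarrays}

The \emph{trie} of a subarray is defined recursively. The subarray is terminal if it has no ones, or if it has a single one and its length is a power of two. Otherwise, split it after $2^{\lceil\log\ell\rceil-1}$ positions and recurse. The \emph{shape} consists of this tree and the set of nonempty terminals. Given the shape, each one is specified by its \emph{tail}, the binary offset within its terminal. A query that knows the shape needs at most one tail.

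Call a subarray of length at most $2\lambda$ \emph{crowded} if its trie has more than $C_1J$ internal nodes, where $C_1$ is a large constant.

\begin{lemma}\label{lem_short}
Consider subarrays with given length $\ell\leq2\lambda$ and given number $s$ of ones.
\begin{enumerate}[(a)]
\item There are $K=2^{O(J)}$ and $M\geq0$, with $K2^M\leq(1+2^{-J})\binom\ell s$ and $K\geq\min\{\binom\ell s,2^{6J}\}$, such that every uncrowded subarray is encoded by a number $e\in[K]$ and $M$ bits. Given $e$, a query reads $O(\log n)$ consecutive bits. In particular, $\log\binom\ell s+2$ bits suffice for $(\log n)$-local queries.
\item A crowded subarray, neither of whose two parts is crowded, can be stored in $c-J$ bits with $(\log n)$-local queries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For some integer constant $C_2\geq6$, there are at most $2^{(C_2-1)J}$ uncrowded shapes. Put
\[
M=\max\Big\{0,\Big\lfloor\log\binom\ell s\Big\rfloor-C_2J\Big\},\qquad K=\Big\lfloor(1+2^{-J})2^{-M}\binom\ell s\Big\rfloor .
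\]
A shape whose tails have $L$ bits in total receives $\lceil2^{L-M}\rceil$ values of $e$. These identify the shape and the tail bits that do not fit in the $M$ stored bits. The numbers $2^L$ sum to at most $\binom\ell s$. Rounding loses nothing if $M=0$, and at most one value per shape otherwise. So $K$ values suffice.

(b) The trie has $s-1$ internal nodes with two nonempty children, and some number $u$ of other internal nodes, where $C_1J<s-1+u\leq2C_1J+1$. To describe the shape, give $u$, the tree with these $u$ nodes contracted, their distribution among its edges, and the side of each one's nonempty child. This takes
\[
O(\log n)+2s+\log\binom{u+2s}{2s}+u\leq6s+\tfrac32u+O(\log n)=O(J)
\]
bits, using $\binom{u+2s}{2s}\leq(4/3)^u4^{2s}$.

A terminal at depth $d$ has a tail of at most $\lceil\log\ell\rceil-d$ bits. The $s-1$ branching nodes contribute at least $s\log s$ to the sum of the depths of the ones. Each of the other $u$ nodes contains at least two ones, except for at most $\Lambda$ on the rightmost path. So the tails take at most $s\log(2\ell/s)-2u+\Lambda$ bits. As $c\geq s\log(1/p)$, the space minus $c$ is at most
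\[
s\log\frac{2^8p\ell}{s}-s-\frac u2+O(\log n)\leq2^8p\ell-\frac{C_1J}2+O(\log n).
\]
Since $p\ell\leq17J$, this is at most $-J$ for large $C_1$. A query reads the shape and one tail.
\end{proof}

\subsection{The data structure}

\begin{proof}[Proof of Theorem~\ref{thm_sparse}]
Call a leaf \emph{regular} if it is uncrowded and has $\gamma\geq2^{-J}$. For such a leaf, $\binom\ell s=2^c\gamma/\kappa_0\geq2^{6J}$. Take $e\in[K]$ and the $M$ bits from Lemma~\ref{lem_short}(a), and let $G=\lfloor2^{2J}\gamma\rfloor\geq2^J$. The leaf's register is now $\alpha=(e\bmod G)2^{-2J}<\gamma$, with $2J$ digits. Its \emph{payload} consists of the $M$ bits and the number $\lfloor e/G\rfloor\in[K']$, where $K'=\lceil K/G\rceil\geq2^{4J}$. We have
\begin{equation}\label{eqn_payload}
K'2^M\leq(1+O(2^{-J}))\,2^{c-\log\kappa_0-2J}.
\end{equation}

\paragraph{Storing the payloads.}
We let neighboring leaves share a field, following the idea of~\cite{DPT10}. In a block with $N$ regular leaves, let $\Phi_i$ be the sum of $c-\log\kappa_0-2J+1/n$ over the first $i$ leaves. A query that reaches leaf $i$ knows the ranks at its ends, so it knows $\Phi_{i-1}$ and $\Phi_i$.

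Use an array of $\lceil\Phi_N\rceil$ bits. For $0<i<N$, let $\theta_i$ be the fractional part of $\Phi_i$. The $2J$ bits centered at $\lfloor\Phi_i\rfloor$ hold a pair of numbers: one with $\lfloor2^{J+\theta_i}\rfloor$ values for leaf $i$, and one with $\lfloor2^{J-\theta_i}\rfloor$ values for leaf $i+1$. The remaining $N$ ranges of bits are private to the $N$ leaves.

Leaf $i$ thus has at least $(1-2^{1-J})^22^{\Phi_i-\Phi_{i-1}}$ states. By~\eqref{eqn_payload} and the extra $1/n$, this is at least $K'2^M$. Since $K'\geq2^{4J}$, it has more than $M$ private bits. We store its $M$ bits there as they are. Its number in $[K']$ goes into the two shared numbers and $O(J)$ further private bits. Access to a payload is therefore $(\log n)$-local.

The tapes have total length $2JN+N\log\kappa_0-\log\kappa$. So tapes and payloads together take at most
\begin{equation}\label{eqn_length2}
c-\log\kappa+2
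\end{equation}
bits, where $c$ is the cost of the block.

\paragraph{Putting the pieces together.}
We now require in addition that all leaves of a tame block be regular. Lemma~\ref{lem_query} holds as before, with one payload access at the end. Using~\eqref{eqn_length2} in place of~\eqref{eqn_length}, the proof of Lemma~\ref{lem_critical} gives space $c-J/2+O(1)$.

We also declare two more kinds of subarrays critical: those in Lemma~\ref{lem_short}(b), and uncrowded leaves with $\gamma<2^{-J}$. The latter take $\log\binom\ell s+2\leq c-J+2$ bits. Every crowded subarray and every block that is not tame then contains a critical subarray.

One bit records whether $A$ contains a critical subarray. Suppose it does not. If $n<2\lambda$, use Lemma~\ref{lem_short}(a). Otherwise $A$ is tame, with known $x=0$ and $y=m$. Since $D=0$, we have $\gamma\geq2^{-4}$ by~\eqref{eqn_gamma}. So~\eqref{eqn_length2} equals $\log\binom nm+\log(1/\gamma)+2\leq\log\binom nm+6$.

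Otherwise, take a maximal family of $k\geq1$ disjoint critical subarrays, and build the directory as in the proof of Lemma~\ref{lem_one}. Each gap is short and uncrowded, or tame, so it takes at most its cost plus two bits. By Fact~\ref{fact_binom}(b), the cost of $A$ is $\log\binom nm+O(\log n)$. The total is at most $\log\binom nm-kJ/2+O(k\log n)\leq\log\binom nm$ for large $C$.
\end{proof}

\section{Lower Bound for Every Word Size}\label{sec_lower}

\begin{restate}[Theorem~\ref{thm_lower}]
Let $w\geq1$ and $1\leq r\leq n$. A deterministic data structure that stores $n$-bit arrays in $n+r$ bits, and supports either rank or select with $t$ probes to $w$-bit cells, has $t=\Omega(1+(\log n)/w+\log(n/r)/\log 2w)$.
\end{restate}

Let $A$ be uniformly random. The answers determine $A$, so the memory is uniform over $2^n$ of the $2^{n+r}$ strings. Let $N$ be the power of two in $(n/8,n/4]$, and consider only the queries $u=1,\ldots,N$. For a cell $c$, the random variable $f_c$ is the fraction of these queries that probe $c$. Thus $\sum_cf_c\leq t$. Sums over $c$ omit cells with $f_c=0$.

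The main lemma says that a random query is likely to probe a cell in every range of frequencies of ratio about $w$.

\begin{lemma}\label{lem_scale}
There is a constant $C_3$ such that for all powers of two $k\geq r$ and $K$ with $C_3wk\leq K\leq N$,
\[
\Psi:=\E\sum_cf_c\min\Big\{1,\ 2Kf_c,\ \frac1{kf_c}\Big\}\geq\frac12 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Both $\rank(n)$ and $\select(1)$ have $n+1$ possible answers, so $t\geq1$ and $tw\geq\log n$. Let $R$ be the power of two in $[C_3w,2C_3w)$. Sum the lemma, with $K=Rk$, over all powers of two $k\in[r,N/R]$. There are at least $\log(n/r)-\log R-4$ of them.

For any $f>0$, we have $\sum_k\min\{1,2Rkf,1/(kf)\}\leq\log R+6$. Indeed, at most $\log R+2$ terms equal one, and the others form two geometric series. Hence
\[
t(\log R+6)\geq\tfrac12\big(\log(n/r)-\log R-4\big).
\]
Since $\log R=O(\log 2w)$ and $t\geq1$, the theorem follows.
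\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_scale}]
Extend $A$ to an infinite sequence of fair bits. Let $W_u$ be $\rank(u)-u/2$ or $\select(u)-2u$ in this sequence, according to the query type. The process $W$ has independent increments. An increment over $v$ steps is a centered binomial or negative binomial variable with variance at most $2v$. It falls in any given interval of length $\Delta\geq1$ with probability $O(\Delta/\sqrt v)$. We shift the answers of the data structure in the same way. They then all agree with $W$ unless $A$ has fewer than $n/4$ ones, which has probability at most $4/n$.

Suppose $\Psi<1/2$. Put $\epsilon=1/20$, $b=N/K$ and $\Delta=\sqrt{2b}/\epsilon$. Make the following independent random choices, denoted together by $Q$:
\begin{itemize}
\item $k$ uniform queries from $\{1,\ldots,N\}$;
\item for each $i=1,\ldots,K$, two uniform queries $u_i,u_i'$ from $((i-1)b,ib]$;
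\item a uniformly shifted partition of the real line into \emph{bins} of length $\Delta$.
\end{itemize}
The \emph{transcript} of some queries consists of the cells they probe and the contents of these cells. Let $Z$ be the transcript of the $k$ uniform queries, and let $Y$ be that of $u_1,\ldots,u_K$. We show that $Z$ carries little information about $Y$, and yet predicts many of its answers.

\paragraph{The mutual information is small.}
We use the footprint encoding of~\cite{PV10}. Fix $Q$, and let $|Z|$ be the number of memory bits in the cells of $Z$. Listing the contents in order of first probe is a prefix-free code, so $H(Z)\leq\E|Z|$, and likewise $H(Y)\leq\E|Y|$. The memory has entropy $n$ and is determined by $(Z,Y)$ and the unprobed bits. So $H(Z,Y)\geq\E|Z\cup Y|-r$, and $I(Z;Y)\leq r+\E|Z\cap Y|$. Averaging over $Q$ gives
\begin{equation}\label{eqn_info}
I(Z;Y\mid Q)\leq r+w\E\sum_c\min\{1,kf_c\}\min\{1,Kf_c\}\leq r+wk\Psi\leq2wk .
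\end{equation}

\paragraph{Many answers are predictable.}
Say that $u_i$ \emph{collides} if it probes a cell outside $Z$ that is also probed by one of the other $2K-1$ queries $u_j,u'_j$. Given the memory, the average over $i$ of the probability that $u_i$ probes $c$ is $f_c$. So the expected number of colliding $u_i$ is at most
\[
K\E\sum_cf_c(1-f_c)^k\min\{1,2Kf_c\}\leq K\Psi .
\]
The values $W_{u_i}$ and $W_{u_i'}$ lie in different bins with probability at most $\sqrt{2b}/\Delta=\epsilon$. So the two answers share a bin with probability at least $1-2\epsilon$.

Let $\nu$ be the uniform distribution on all $2^{n+r}$ memories, and extend the query algorithms to decision trees on all of them. Let $L_i=L_i(Z,Q)$ be the set of bins that contain the answer to $u_i$ with probability at least $\epsilon$ under $\nu$ conditioned on $Z$. Then $|L_i|\leq1/\epsilon$. Let $X$ be the number of $i$ for which the answer to $u_i$ lies in a bin of $L_i$.

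Fix $Q$. Reveal $Z$, then the transcripts of all $u_j'$, and then those of $u_1,\ldots,u_K$ in order. Let $F_i$ be the indicator of the following event: $u_i$ probes no previously revealed cell outside $Z$, and the answers to $u_i$ and $u_i'$ share a bin that is not in $L_i$.

Under $\nu$, condition on everything revealed before $u_i$. This fixes the bin of $u_i'$. A branch of the decision tree of $u_i$ that avoids the revealed cells outside $Z$ has the same probability as it has given $Z$ alone. So $F_i=1$ has conditional probability at most $\epsilon$, and $\E_\nu2^{\sum_iF_i}\leq(1+\epsilon)^K$.

The true memory distribution has density at most $2^r$ with respect to $\nu$. By Jensen's inequality, it satisfies $\E\sum_iF_i\leq r+2\epsilon K\leq3\epsilon K$ for large $C_3$. If $u_i$ does not collide and shares its bin with $u_i'$, then $i$ is counted by $X$ or $F_i=1$. Therefore
\begin{equation}\label{eqn_many}
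\E X\geq K(1-\Psi-2\epsilon)-3\epsilon K\geq K/4 .
\end{equation}

\paragraph{Prediction requires information.}
Split the indices $i$ into residue classes modulo a constant $q$. For a class $\Gamma$, let $X_\Gamma$ be its contribution to $X$. Consecutive queries in a class are at least $(q-1)b$ apart. Fix $Q$ and any lists of at most $1/\epsilon$ bins. Given the earlier values in its class, each $W_{u_i}$ after the first falls in its list with probability
\[
O\Big(\frac{\Delta}{\epsilon\sqrt{(q-1)b}}\Big)\leq\epsilon
\]
if $q$ is large enough. Hence, if $Z$ and $Y$ are drawn independently from their marginals, the expectation of $2^{X_\Gamma}$ is at most $2(1+\epsilon)^{|\Gamma|}$.

The Donsker--Varadhan inequality states that $\E g(Z,Y)\leq I(Z;Y)+\log\E'2^{g(Z,Y)}$ for any function $g$, where $\E'$ refers to the product of the marginals. Apply it to each $X_\Gamma$, sum over the classes, and average over $Q$. By~\eqref{eqn_info},
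\[
\E X\leq q(2wk+1)+2\epsilon K\leq3\epsilon K
\]
for large $C_3$. This contradicts~\eqref{eqn_many}.
\end{proof}

\section{Discussion and Open Questions}\label{sec_concl}

Our bounds count probes only, and we make no claim about computation time. It would be interesting to find a matching of boxes that can be evaluated with few standard word operations and no large table.

For sparse arrays we treated only constant redundancy, and proved optimality only for constant $w$. With more redundancy, predecessor search becomes an additional obstacle for rank (see~\cite{LZ25}). We leave open the full tradeoff among $n$, $m$, $r$ and $w$ when $w$ is small.

Finally, our queries decide after each bit whether they have read enough. Can rank be answered from $n+1$ bits with $O(\log n)$ \emph{non-adaptive} bit probes?

\begin{thebibliography}{RRR07}
\bibitem[CM96]{CM96} D.~R. Clark and J.~I. Munro. Efficient suffix trees on secondary storage. In \emph{SODA}, 1996.
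\bibitem[CT06]{CT06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem[DPT10]{DPT10} Y.~Dodis, M.~\Pat, and M.~Thorup. Changing base without losing space. In \emph{STOC}, 2010.
\bibitem[Gol07]{Gol07} A.~Golynski. Optimal lower bounds for rank and select indexes. \emph{Theoretical Computer Science}, 387, 2007.
\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.
\bibitem[Jac89]{Jac89} G.~Jacobson. Space-efficient static trees and graphs. In \emph{FOCS}, 1989.
\bibitem[KY76]{KY76} D.~E. Knuth and A.~C. Yao. The complexity of nonuniform random number generation. In \emph{Algorithms and Complexity: New Directions and Recent Results}, 1976.
\bibitem[LE17]{LE17} C.~T. Li and A.~El Gamal. Distributed simulation of continuous random variables. \emph{IEEE Transactions on Information Theory}, 63, 2017. arXiv:1601.05875.
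\bibitem[LZ25]{LZ25} J.~Liang and R.~Zhou. Optimal static fully indexable dictionaries. In \emph{ICALP}, 2025. arXiv:2504.19350.
\bibitem[MM93]{MM93} U.~Manber and G.~Myers. Suffix arrays: a new method for on-line string searches. \emph{SIAM Journal on Computing}, 22, 1993.
\bibitem[Pat08]{Pat08} M.~\Pat. Succincter. In \emph{FOCS}, 2008.
\bibitem[Pro99]{Pro99} H.~Prokop. Cache-oblivious algorithms. Master's thesis, MIT, 1999.
\bibitem[PV10]{PV10} M.~\Pat{} and E.~Viola. Cell-probe lower bounds for succinct partial sums. In \emph{SODA}, 2010.
\bibitem[RRR07]{RRR07} R.~Raman, V.~Raman, and S.~R. Satti. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Transactions on Algorithms}, 3, 2007.
\bibitem[Yu19]{Yu19} H.~Yu. Optimal succinct rank data structure via approximate nonnegative tensor decomposition. In \emph{STOC}, 2019. arXiv:1811.02078.
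\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem_pred}}\label{app_pred}

We use a search tree that never compares a matched prefix of $u$ again, as in Manber and Myers~\cite{MM93}.

\paragraph{A tree with parameters $B$ and $g$.}
Pad the sequence with copies of $n+1$. View each key as a string of $L=\lceil\Lambda/g\rceil$ characters of $g$ bits. Build the complete $B$-ary search tree on the indices, omitting nodes that cover only padding. It has $O(k)$ nodes. A node corresponds to $B+1$ keys $z_0\leq\cdots\leq z_B$ with equally spaced indices. The search arrives with $z_0\leq u<z_B$, and must move to the child whose end keys satisfy $z_{i'}\leq u<z_{i'+1}$. At the bottom, this choice is the answer.

The search keeps a state $(c,i)$, meaning that $u$ and $z_i$ agree in their first $c$ characters. It starts with $(0,0)$. Each node stores a table indexed by $c$, $i$ and the next character of $u$, which together determine the first $c+1$ characters of $u$. The entries are of two kinds.
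\begin{itemize}
\item If $c<L$ and some key of the node starts with these $c+1$ characters, the entry names that key, and $c$ increases by one.
\item Otherwise, all comparisons between $u$ and the node's keys are determined. The entry names the child, and one of its end keys that agrees with $u$ in the first $c$ characters. Such a key exists, because one of the two lies between $z_i$ and $u$.
\end{itemize}
An entry has $O(\log B)$ bits, so a table has $O(LB2^g\log B)$ bits. A search reads at most $L+1+\log_Bk$ entries.

\paragraph{The top level.}
Divide the keys into buckets of $\Lambda^3$ consecutive keys. If there is more than one bucket, build the tree on the first keys of the buckets, with $B=\Lambda$ and $g=\lceil\log\Lambda\rceil$. Each table has $O(\Lambda^3)$ bits, so the space is $O(k)$.

A search reads $O(\Lambda/\log\Lambda)$ entries of $O(\log\Lambda)$ bits each. They are covered by $O(\Lambda/\log\Lambda+\Lambda/w)$ intervals of length $w$, which is $O(\Lambda/\log 2w)$ for $w\leq\Lambda^{10}$.

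To handle larger $w$, order the tables so that every $i$-group, as defined in the proof of Lemma~\ref{lem_layout}, is contiguous. An $i$-group has at most $\Lambda^{2^i+4}$ bits. For $w>\Lambda^{10}$, take the largest $i$ for which this is at most $w$. Then $2^i=\Omega(\log w/\log\Lambda)$, and the search meets $O(1+\Lambda/\log w)$ groups.

\paragraph{The buckets.}
For each bucket, build the tree with $B=2$ and $g=1$, and store it contiguously. This takes $O(\Lambda)$ bits per key. Order each table by $c$. If $c$ increases by $d$ at a node, the entries read there lie within $O(1+d)$ consecutive bits. A search is thus covered by $O(\log\Lambda+\Lambda/w)$ intervals, which is $O(\Lambda/\log 2w)$ for $w\leq\Lambda^{10}$. For larger $w$, the whole bucket has $O(\Lambda^4)\leq w$ bits.

All addresses depend only on $n$ and $k$, so no pointers are needed. This proves the lemma.\qed

\end{document}
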